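\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal rank methods on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Grassmannian of $d$-planes in $\C^n$ in its Pl\"ucker embedding. We study the largest lower bound on $X$-border rank that a linear rank method can give. When $d=2k$ and $n\ge 10d^2$, we prove that the potency of every such method is at most $\binom nk/\binom{2k}k$. For even $n$ the middle flattening attains this number, and is therefore optimal. When $d$ is odd, we determine the optimal potency up to a factor which tends to $1+1/d$ as $n$ grows. In degrees three and four our bounds hold for every $n\ge 2d$. For $n=2d$, where the generic border rank is $4^{d-o(d)}$, we show that the optimal potency lies between $1.53^d$ and $1.74^d$ for large $d$.
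\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most known lower bounds for the border rank of a tensor are obtained by turning the tensor into a matrix, in a linear way, and computing the rank of that matrix. Catalecticants, Strassen's equations and the Young flattenings of Landsberg and Ottaviani \cite{LO} are all of this kind. Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} showed that these \emph{rank methods} have a limited reach: on $(\C^n)^{\otimes d}$ they cannot certify a border rank above $2^dn^{\lfloor d/2\rfloor}$. This bound was refined in \cite{GMOW}. Its geometric explanation, due to Ga{\l}\k{a}zka \cite{Ga} and Buczy\'nski \cite{Bu}, is that rank methods do not distinguish secant varieties from cactus varieties. Nonlinear methods can do so \cite{DM}.

The cactus barrier does not say which rank method is the best one, and it need not be sharp. For $n\times n\times n$ tensors it is $6n-4$, whereas Lovitz \cite{Lov} recently proved that rank methods stop at $2n-1$, and that Koszul flattenings reach this bound for odd $n$. Here we consider the same question for alternating tensors of arbitrary degree, that is, for secant varieties of Grassmannians. The corresponding rank is the number of Slater determinants needed to write a fermionic state; see \cite{RS} for recent lower bounds in the fermionic setting. We follow the terminology of \cite{GMOW}.

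\begin{definition}\label{def:potency}
A \emph{rank method} on $\Gr(d,n)$ is a nonzero linear map $\Phi\colon\Lambda^d\C^n\to\Hom(U,W)$, where $U$ and $W$ are arbitrary finite dimensional complex vector spaces. We set
\[
\rho(\Phi):=\max_{v_1,\dots,v_d\in\C^n}\rk\Phi(v_1\wedge\dots\wedge v_d).
\]
The \emph{potency} of $\Phi$ is the maximum of $\rk\Phi(T)/\rho(\Phi)$ over all $T\in\Lambda^d\C^n$, and $\Pi(d,n)$ is the supremum of the potencies of all rank methods on $\Gr(d,n)$.
\end{definition}

The border rank of $T$ is at least $\rk\Phi(T)/\rho(\Phi)$, so $\Pi(d,n)$ measures how far this argument can go. Composing with $(\C^n)^{\otimes d}\to\Lambda^d\C^n$, the results quoted above give $\Pi(d,n)\le 2^dn^{\lfloor d/2\rfloor}$ and $\Pi(3,n)\le 2n-1$. The cactus barrier also applies to Grassmannians directly \cite[Theorem 1.3]{Bu}. Together with the local construction of Bernardi and Ranestad \cite{BR}, it gives a bound with leading term $\binom{2k}k\binom nk$ for fixed $d=2k$, and a vacuous one for $n=2d$. We are not aware of better estimates in the literature.

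In this article we lower that leading term by the factor $\binom{2k}{k}^2$, and show that the result is exact:
\[
\Pi(2k,n)=\binom nk\Big/\binom{2k}k\qquad\text{for every even } n\ge 40k^2.
\]
Thus no rank method, of any size, improves on the flattening $\Lambda^k(\C^n)^*\to\Lambda^k\C^n$. For trivectors we obtain $\Pi(3,n)<2n/3$ for all $n\ge6$. The argument has three steps:
\begin{itemize}
\item[(i)] a rank method is a Kronecker module, and its Harder--Narasimhan filtration reduces the problem to stable modules;
\item[(ii)] for a stable module, $\rho$ is bounded below in terms of $d+1$ quartic quantities, which satisfy two systems of linear inequalities exchanged by duality;
\item[(iii)] for large $n$, the flattening solves the resulting self-dual linear program.
\end{itemize}

The general techniques in the first two steps are not new. Bounding a rank from below by scaling and then applying the Cauchy--Schwarz inequality goes back to \cite{BDWY}, and to \cite{DGOS} for block matrices. The inequalities in (ii) are of the type introduced by Delsarte \cite{De}, which were carried over to quantum codes in \cite{SL,Ra} and to more general representations in \cite{Ok}. The closest earlier result is the theorem of Lovitz mentioned above, which our proofs do not use.

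We do not find $\Pi(d,n)$ exactly in all cases. For fixed odd $d$ the ratio between our upper and lower bounds tends to $1+1/d$, and when $n$ is proportional to $d$ we only confine the exponential growth rate to an interval.

Section \ref{sec:background} contains the notation and the facts on Kronecker modules that we need. In Section \ref{sec:main} we state and prove the two upper bounds, one for $n\ge10d^2$ (Theorem \ref{thm:sharp}) and one for all $n\ge2d$ (Theorem \ref{thm:uniform}), and we compare them with the flattening (Corollary \ref{cor:value}). In Section \ref{sec:small} we remove the restriction on $n$ from the first bound when $d=3,4$. Section \ref{sec:half} treats $n=2d$.

\section{Background material}\label{sec:background}

\subsection{Notation}
Throughout, $E=\C^n$ with its standard Hermitian product and basis $e_1,\dots,e_n$. Since $\Pi(d,n)=\Pi(n-d,n)$ and $\Pi(1,n)=1$, we assume $2\le d\le n/2$ unless stated otherwise. We also use the following conventions:
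\begin{itemize}
\item $k:=\lfloor d/2\rfloor$, $\ c:=n-2d\ge0$, and $\kappa:=(n+1)/(n+1-d)$.
\item For $I=\{i_1<\dots<i_t\}\subset\{1,\dots,n\}$ we put $e_I:=e_{i_1}\wedge\dots\wedge e_{i_t}$. These vectors form an orthonormal basis of $\Lambda^tE$.
\item $\|A\|^2:=\tr(A^*A)$ for a linear map $A$ between Hermitian spaces.
\item For integers $r,m\ge0$ we put $y_r:=r(r+c+1)$ and
\begin{equation}\label{eq:phi}
\varphi_m(r):=\binom rm\binom{r+c+m}m=\frac1{m!^2}\prod_{i=0}^{m-1}(y_r-y_i).
\end{equation}
The two expressions agree because $y_r-y_i=(r-i)(r+c+i+1)$.
\item For $x=(x_0,\dots,x_d)\in\R^{d+1}$ we put
\[
P_m(x):=\sum_{r=0}^dx_r\varphi_m(r),\qquad S(x):=\sum_{m=0}^d\binom dm^{-1}P_m(x).
\]
\item A vector $x\in\R^{d+1}$ is \emph{admissible} if its entries are nonnegative, $P_0(x)=1$, and $P_m(x)=P_{d-m}(x)$ for $0\le m\le d$.
\end{itemize}

\subsection{Stability of Kronecker modules}
By a \emph{module} we mean a triple $M=(U,W,\Phi)$, where $U$ and $W$ are finite dimensional and $\Phi\colon\Lambda^dE\to\Hom(U,W)$ is linear, possibly zero. We write $u=\dim U$, $w=\dim W$ and $\rho(M)=\rho(\Phi)$. A submodule is a pair of subspaces $(U',W')$ with $\Phi(T)U'\subset W'$ for all $T$. Thus modules are the representations of the quiver with two vertices and $\binom nd$ parallel arrows.

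The slope of a nonzero module is $u/(u+w)$, and the module is \emph{stable} if all its nonzero proper submodules have smaller slope. Refining the Harder--Narasimhan filtration by Jordan--H\"older filtrations, we get for every $M$ a chain
\begin{equation}\label{eq:HN}
0=M_0\subset M_1\subset\dots\subset M_l=M
\end{equation}
whose factors $M_i/M_{i-1}$ are stable and have non-increasing slopes.

A \emph{balanced module} is a module with $u,w>0$, together with Hermitian products on $U$ and $W$, such that
\begin{equation}\label{eq:balanced}
\sum_{|I|=d}\Phi(e_I)^*\Phi(e_I)=\frac1u\Id_U,\qquad
\sum_{|I|=d}\Phi(e_I)\Phi(e_I)^*=\frac1w\Id_W.
\end{equation}
We need the following case of a theorem of King.

\begin{theorem}[{\cite[Proposition 6.5]{Ki}}]\label{thm:king}
Every stable module with $u,w>0$ admits Hermitian products which make it balanced.
\end{theorem}

The next lemma reduces upper bounds for $\Pi(d,n)$ to balanced modules.

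\begin{lemma}\label{lem:reduction}
Let $\beta>0$. If $2uw/(u+w)\le\beta\rho(M)$ for every balanced module $M$, then $\Pi(d,n)\le\beta$.
\end{lemma}

\begin{proof}
Let $M=(U,W,\Phi)$ be a rank method with a chain \eqref{eq:HN}. Write $M_i=(U_i,W_i)$, and let $u_i,w_i,\rho_i$ be the invariants of $M_i/M_{i-1}$. The cone of decomposable vectors is irreducible, so one decomposable vector $z$ attains all the $\rho_i$ at once. Since $\Phi(z)$ is block triangular, $\sum_i\rho_i\le\rho(M)$.

The slopes are non-increasing, so there is a $j$ such that $u_i>w_i$ exactly when $i\le j$. Every $\Phi(T)$ maps $U_j$ into $W_j$, hence
\[
\rk\Phi(T)\le\dim W_j+\dim(U/U_j)=\sum_i\min(u_i,w_i).
\]
Factors with $u_iw_i=0$ contribute nothing to this sum. For the others, Theorem \ref{thm:king} and the hypothesis give $\min(u_i,w_i)\le2u_iw_i/(u_i+w_i)\le\beta\rho_i$. Therefore $\rk\Phi(T)\le\beta\rho(M)$.
\end{proof}

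\section{Potency of rank methods on Grassmannians}\label{sec:main}

This section is devoted to two upper bounds for $\Pi(d,n)$. The first is the one that matches the flattening. Set
\[
B(d,n):=\begin{cases}
\displaystyle\binom nk\Big/\binom{2k}k&\text{if }d=2k,\\[3mm]
\displaystyle\frac{(d+1)\,n}{d\,(n+1)}\binom{n-1}k\Big/\binom{2k}k&\text{if }d=2k+1.
\end{cases}
\]

\begin{theorem}\label{thm:sharp}
If $n\ge10d^2$, then $\Pi(d,n)\le B(d,n)$.
\end{theorem}

The second is less precise, but covers every Grassmannian.

\begin{theorem}\label{thm:uniform}
Let $n\ge2d$, and let $r$ be a positive integer such that $(r-k)(r+k+c+1)\ge(k+1)^2$. Then
\[
\Pi(d,n)\le(d+1)\binom rk\binom{r+k+c}k\Big/\binom dk.
\]
\end{theorem}

We first describe the rank methods against which these bounds are to be measured. In the next two examples we only assume $d\le n$.

\begin{example}\label{ex:flattening}
The \emph{middle flattening} $F$ sends $T\in\Lambda^dE$ to the matrix
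\[
F(T)=\big(\langle T,e_A\wedge e_C\rangle\big)_{C,A},\qquad |A|=k,\quad |C|=d-k,
\]
which represents the contraction $\Lambda^kE^*\to\Lambda^{d-k}E$ with $T$. Here $u=\binom nk$ and $w=\binom n{d-k}$. For a unitary $g$ we have $F(gT)=(\Lambda^{d-k}g)F(T)(\Lambda^kg)^{t}$, and $F(e_1\wedge\dots\wedge e_d)$ is a signed partial permutation matrix. Hence $F(z)$ is a partial isometry of rank $\rho(F)=\binom dk$ for every decomposable unit vector $z$.

The $(A,A')$ entry of $\sum_IF(e_I)^*F(e_I)$ is
\[
\sum_C\langle e_A\wedge e_C,e_{A'}\wedge e_C\rangle=\binom{n-k}{d-k}\delta_{AA'},
\]
and in the same way $\sum_IF(e_I)F(e_I)^*$ is scalar. Both sums have the same trace, so a positive multiple of $F$ is balanced. A direct computation gives
\begin{equation}\label{eq:B}
\frac{2uw}{u+w}=B(d,n)\,\rho(F).
\end{equation}

Now let $d=2k$ and $n=2p$. Choose a symplectic form $\Omega\in\Lambda^2E^*$, and let $T\in\Lambda^{2k}E$ be the functional $\alpha\mapsto(\alpha\wedge\Omega^{p-k})/\Omega^p$ on $\Lambda^{2k}E^*$. Then $F(T)$ is the matrix of the pairing $(\alpha,\alpha')\mapsto(\alpha\wedge\alpha'\wedge\Omega^{p-k})/\Omega^p$ on $\Lambda^kE^*$. This pairing is nondegenerate, by the hard Lefschetz theorem for a symplectic vector space. So $F$ has potency $\binom nk/\binom{2k}k$.\hfill\qed
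\end{example}

\begin{example}\label{ex:descent}
A surjection $\C^n\to\C^{n-1}$ induces a map $\Lambda^d\C^n\to\Lambda^d\C^{n-1}$, and contraction with a nonzero $\xi\in E^*$ gives a map $\Lambda^dE\to\Lambda^{d-1}(\ker\xi)$. Both maps are surjective, and both send the decomposable vectors onto the decomposable vectors. Composing a rank method with either of them does not change its potency, so
\[
\Pi(d,n)\ge\Pi(d,n-1)\quad\text{if }n>d,\qquad\text{and}\qquad\Pi(d,n)\ge\Pi(d-1,n-1).
\]
\hfill\qed
\end{example}

Both theorems rest on the following quantities. Given a balanced module $M$, write $\Phi_{IK}:=\Phi(e_I\wedge e_K)$. For $0\le t\le d$ we define
\[
Q_t(M):=\sum_{|I|=|J|=t}\ \sum_{|K|=|L|=d-t}\tr\big(\Phi_{IK}^*\Phi_{JK}\Phi_{JL}^*\Phi_{IL}\big).
\]
The four factors can be grouped in pairs in two ways, which gives
\begin{equation}\label{eq:twoways}
Q_t(M)=\sum_{I,J}\Big\|\sum_K\Phi_{IK}^*\Phi_{JK}\Big\|^2
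=\sum_{K,L}\Big\|\sum_I\Phi_{IL}\Phi_{IK}^*\Big\|^2.
\end{equation}
In particular $Q_0(M)=1/u$ and $Q_d(M)=1/w$ by \eqref{eq:balanced}. The transpose $M^t=(W^*,U^*,\Phi^t)$ is again balanced, and \eqref{eq:twoways} shows that
\begin{equation}\label{eq:duality}
Q_m(M^t)=Q_{d-m}(M)\qquad\text{for }0\le m\le d.
\end{equation}

\begin{lemma}\label{lem:moment}
Every balanced module $M$ satisfies
\[
\rho(M)\sum_{t=0}^d\binom dt^{-1}Q_t(M)\ge\kappa.
\]
Equality holds for the balanced multiple of the middle flattening.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be independent standard complex Gaussian vectors in $E$, and put $v=v_1\wedge\dots\wedge v_d$. The coordinates $\zeta_i$ of each $v_s$ satisfy
\[
\EE[\bar\zeta_i\zeta_j]=\delta_{ij},\qquad
\EE[\bar\zeta_i\zeta_j\bar\zeta_l\zeta_m]=\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}.
\]
By the first identity and \eqref{eq:balanced},
\[
\EE\tr\big(\Phi(v)^*\Phi(v)\big)=d!\sum_I\|\Phi(e_I)\|^2=d!.
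\]
Next we expand $\tr\big((\Phi(v)^*\Phi(v))^2\big)$ multilinearly and apply the second identity to each $v_s$. We obtain one sum for each subset of $\{1,\dots,d\}$, namely the set of those $s$ for which the term $\delta_{im}\delta_{jl}$ is chosen. For a subset of size $t$, this is the sum defining $Q_t(M)$, with $I,J,K,L$ running over ordered tuples. No signs appear: moving the subset to the first $t$ places changes all four factors by the same sign, and each of $I,J,K,L$ occurs in exactly two factors. Thus
\[
\EE\tr\big((\Phi(v)^*\Phi(v))^2\big)=\sum_t\binom dt\,t!^2(d-t)!^2\,Q_t(M)
=d!^2\sum_t\binom dt^{-1}Q_t(M).
\]

The law of $v$ is invariant under the unitary group, which acts transitively on the decomposable unit vectors. Hence $z=v/|v|$ is independent of $|v|$. By Gram--Schmidt orthogonalization, $|v|^2$ is a product of independent Gamma variables of shapes $j=n-d+1,\dots,n$, with means $j$ and second moments $j(j+1)$. So $\EE|v|^4=\kappa\,(\EE|v|^2)^2$. For $A=\Phi(z)^*\Phi(z)$ it follows that
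\[
\frac{\EE\tr(A^2)}{(\EE\tr A)^2}=\frac1\kappa\sum_t\binom dt^{-1}Q_t(M).
\]
The operator $A$ is positive semidefinite of rank at most $\rho(M)$. The Cauchy--Schwarz inequality therefore gives
\[
(\EE\tr A)^2\le\EE\big[(\tr A)^2\big]\le\rho(M)\,\EE\tr(A^2),
\]
which is the claim. For the flattening, $A$ is a fixed multiple of a projection of rank $\rho(F)$ by Example \ref{ex:flattening}, so both inequalities are equalities.
\end{proof}

The numbers $Q_t(M)$ are constrained by a Lefschetz decomposition.

\begin{lemma}\label{lem:lefschetz}
For every balanced module $M$ there are vectors $a,b\in\R^{d+1}$ with nonnegative entries such that
\[
Q_{d-m}(M)=P_m(a)\quad\text{and}\quad Q_m(M)=P_m(b)\qquad\text{for }0\le m\le d.
\]
For the balanced multiple of the middle flattening, $a_r=b_r=0$ whenever $r<k$.
\end{lemma}

\begin{proof}
Let $H_t=\Lambda^tE\otimes\Lambda^tE$. Let $\varepsilon_i$ be left multiplication by $e_i$ in the exterior algebra, and let $\iota_i$ be its adjoint. On $\bigoplus_tH_t$ consider the mutually adjoint operators
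\[
\mathsf L=\sum_i\varepsilon_i\otimes\varepsilon_i,\qquad\mathsf D=\sum_i\iota_i\otimes\iota_i.
\]
The relations $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ give
\[
\mathsf{DL}-\mathsf{LD}=\sum_i(1-\varepsilon_i\iota_i\otimes1-1\otimes\varepsilon_i\iota_i),
\]
which acts on $H_t$ as $n-2t$. So $\mathsf L$ and $\mathsf D$ generate a representation of $\mathfrak{sl}_2$. For $t\le d\le n/2$ we therefore have
\[
H_t=\bigoplus_{s=0}^tH_{t,s},\qquad H_{t,s}:=\mathsf L^s(H_{t-s}\cap\ker\mathsf D).
\]
The operator $\mathsf D$ maps $H_{t,s}$ to $H_{t-1,s-1}$, and $\mathsf{LD}$ acts on $H_{t,s}$ as the scalar $s(n-2t+s+1)$. These scalars are distinct, so the decomposition is orthogonal. On $H_{d-i,r-i}$ the scalar is $(r-i)(r+c+i+1)=y_r-y_i$. Thus, by \eqref{eq:phi},
\begin{equation}\label{eq:norms}
\|\mathsf D^m\alpha\|^2=m!^2\,\varphi_m(r)\,\|\alpha\|^2\qquad\text{for }\alpha\in H_{d,r}.
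\end{equation}

Now consider
\[
\gamma=\sum_{|I|=|J|=d}e_I\otimes e_J\otimes\Phi(e_I)^*\Phi(e_J)\ \in\ H_d\otimes\End(U),
\]
and let $a_r$ be the squared norm of its component in $H_{d,r}\otimes\End(U)$. We have
\begin{equation}\label{eq:Lm}
\mathsf L^m(e_I\otimes e_J)=m!\sum_{|K|=m}(e_I\wedge e_K)\otimes(e_J\wedge e_K)
\end{equation}
whenever $|I|=|J|$. Taking adjoints, the coefficient of $e_I\otimes e_J$ in $\mathsf D^m\gamma$ is $m!\sum_K\Phi_{IK}^*\Phi_{JK}$. By \eqref{eq:twoways} and \eqref{eq:norms},
\[
Q_{d-m}(M)=\frac{\|\mathsf D^m\gamma\|^2}{m!^2}=\sum_ra_r\varphi_m(r)=P_m(a).
\]
The same construction for $M^t$ produces $b$, in view of \eqref{eq:duality}.

For the flattening, the $(A,A')$ matrix entry of $\gamma$ is a constant multiple of $\sum_{|C|=d-k}(e_A\wedge e_C)\otimes(e_{A'}\wedge e_C)$. By \eqref{eq:Lm} this lies in $\mathsf L^{d-k}H_k=\bigoplus_{r\ge d-k}H_{d,r}$. Hence $a_r=0$ for $r<d-k$, and in particular for $r<k$. Transposition exchanges $k$ and $d-k$, so $b_r=0$ for $r<k$.
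\end{proof}

Together, these lemmas turn the problem into a linear program.

\begin{proposition}\label{prop:LP}
\begin{enumerate}
\item If $S(x)\le\kappa\beta$ for every admissible vector $x$, then $\Pi(d,n)\le\beta$.
\item There is an admissible vector $x^\circ$ such that $x^\circ_r=0$ for $r<k$ and $S(x^\circ)=\kappa B(d,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be balanced, take $a$ and $b$ from Lemma \ref{lem:lefschetz}, and set $x=\frac{uw}{u+w}(a+b)$. Then
\[
P_m(x)=\frac{uw}{u+w}\big(Q_m(M)+Q_{d-m}(M)\big).
\]
Since $Q_0(M)+Q_d(M)=1/u+1/w$, the vector $x$ is admissible. Lemma \ref{lem:moment} gives
\[
\rho(M)\,S(x)=\frac{2uw}{u+w}\,\rho(M)\sum_t\binom dt^{-1}Q_t(M)\ge\kappa\,\frac{2uw}{u+w}.
\]
Item (1) now follows from Lemma \ref{lem:reduction}. For item (2), let $x^\circ$ be the vector attached to the flattening. The last inequality is then an equality, and we conclude by \eqref{eq:B} and Lemma \ref{lem:lefschetz}.
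\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:proofsharp}

Let $x$ be admissible and put $\delta=x-x^\circ$. By Proposition \ref{prop:LP} it is enough to show that $S(\delta)\le0$. We know that
\begin{equation}\label{eq:delta}
P_0(\delta)=0,\qquad P_m(\delta)=P_{d-m}(\delta),\qquad\delta_r\ge0\ \text{ for }r<k.
\end{equation}
Hence it suffices to prove that $p_m:=P_m(\delta)/\varphi_m(k)\le0$ for $1\le m\le k$. Using $\sum_r\delta_r=0$, we write $p_m=R_m-N_m$, where
\begin{equation}\label{eq:NR}
N_m=\sum_{r<k}\delta_r\Big(1-\frac{\varphi_m(r)}{\varphi_m(k)}\Big),\qquad
R_m=\sum_{r>k}\delta_r\Big(\frac{\varphi_m(r)}{\varphi_m(k)}-1\Big).
\end{equation}
Let $\eta=\sum_{r<k}\delta_r\ge0$. For $r<k$ we have
\[
0\le\frac{\varphi_m(r)}{\varphi_m(k)}\le\binom{k-1}m\Big/\binom km=1-\frac mk,
\]
and therefore
\begin{equation}\label{eq:N}
\frac mk\,\eta\le N_m\le\eta.
\end{equation}
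So far we have only used $n\ge2d$. The hypothesis $n\ge10d^2$ serves to control $R_m$, by means of the following estimates. Put $q=d/n$, so that $2dq\le1/5$.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item If $r\ge m$, then $1\le\varphi_m(r+1)/\varphi_m(r)\le1+2m$.
\item If $k<t\le d$, then $\varphi_{d-t}(k)\le q^{\,t-k}\varphi_t(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from
\[
\frac{\varphi_m(r+1)}{\varphi_m(r)}=\frac{(r+1)(r+c+m+1)}{(r+1-m)(r+c+1)}
=1+\frac{m\,(2r+c+2)}{(r+1-m)(r+c+1)}.
\]
For the second, let $s=d-t$, so that $0\le s\le k$. We have $\varphi_s(k)\le k^{k-s}\binom{t+c+s}s$ and $\varphi_t(t)=\binom{2t+c}t$, while
\[
\binom{t+c+s}s\Big/\binom{2t+c}t=\prod_{j=s+1}^t\frac j{t+c+j}\le\Big(\frac t{2t+c}\Big)^{t-s}\le q^{\,t-s}.
\]
Thus $\varphi_s(k)/\varphi_t(t)\le(kq)^{k-s}q^{\,t-k}$, and $kq\le1$.
\end{proof}

Let $\theta=\max_{0\le m\le k}|p_m|$, where $p_0=0$. We claim that
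\begin{equation}\label{eq:tail}
|\delta_t|\le2\theta q^{\,t-k}\qquad\text{for }k<t\le d.
\end{equation}
We argue by descending induction on $t$. Since $\varphi_t(r)=0$ for $r<t$, the identity $P_t(\delta)=P_{d-t}(\delta)$ reads
\[
\delta_t\varphi_t(t)=p_{d-t}\,\varphi_{d-t}(k)-\sum_{r=t+1}^d\delta_r\varphi_t(r).
\]
If the last sum is not empty then $1+2t\le2d$, so $\varphi_t(r)\le(2d)^{r-t}\varphi_t(t)$ by Lemma \ref{lem:estimates}(1). With Lemma \ref{lem:estimates}(2) and the induction hypothesis, we get
\[
|\delta_t|\le\theta q^{\,t-k}\Big(1+2\sum_{j\ge1}(2dq)^j\Big)\le\frac32\,\theta q^{\,t-k}.
\]
This proves \eqref{eq:tail}.

For $1\le m\le k$ and $i\ge1$, Lemma \ref{lem:estimates}(1) and convexity in $m$ give
\[
0\le\frac{\varphi_m(k+i)}{\varphi_m(k)}-1\le(1+2m)^i-1\le\frac mk\big((1+2k)^i-1\big)\le\frac mk(2d)^i.
\]
Combining this with \eqref{eq:tail}, we find
\[
|R_m|\le\frac mk\cdot2\theta\sum_{i\ge1}(2dq)^i\le\frac mk\cdot\frac\theta2.
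\]
The upper bound in \eqref{eq:N} now yields $\theta\le\eta+\theta/2$, that is, $\theta\le2\eta$. The lower bound in \eqref{eq:N} then gives
\[
p_m=R_m-N_m\le\frac mk\Big(\frac\theta2-\eta\Big)\le0
\]
for $1\le m\le k$, as required.\hfill\qed

\subsection{Proof of Theorem \ref{thm:uniform}}

Let $x$ be admissible, and abbreviate $P_m=P_m(x)$. From $x_d\varphi_d(d)=P_d=1$ we get $x_d>0$, so every $P_m$ is positive. Let $Y_m$ and $\sigma_m^2$ be the mean and the variance of the function $j\mapsto y_j$ for the probability weights $x_j\varphi_m(j)/P_m$. By \eqref{eq:phi} we have $(m+1)^2\varphi_{m+1}(j)=(y_j-y_m)\varphi_m(j)$. It follows that, for $0\le m<d$,
\begin{equation}\label{eq:Y}
Y_m-y_m=(m+1)^2\,\frac{P_{m+1}}{P_m}>0,\qquad
Y_{m+1}=Y_m+\frac{\sigma_m^2}{Y_m-y_m}\ge Y_m.
\end{equation}

The hypothesis on $r$ says that $y_r\ge y_k+(k+1)^2$. We claim that $Y_{k-1}\le y_r$. If $P_{k+1}\le P_k$, then \eqref{eq:Y} gives $Y_{k-1}\le Y_k\le y_k+(k+1)^2$. Otherwise $d$ is even and $P_{k-1}=P_{k+1}>P_k$, so that $Y_{k-1}<y_{k-1}+k^2$. The claim holds in both cases. Therefore
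\[
P_m=\frac1{m!^2}\prod_{i=0}^{m-1}(Y_i-y_i)\le\varphi_m(r)\qquad\text{for }0\le m\le k.
\]

The ratio of $\varphi_{m+1}(r)/\binom d{m+1}$ to $\varphi_m(r)/\binom dm$ equals $(y_r-y_m)/\big((m+1)(d-m)\big)$. For $m<k$ it is at least $1$, because
\[
y_r-y_m\ge(k+1)^2+k(k+1)-m(m+1)\ge(m+1)d-m(m+1).
\]
Each of the $d+1$ terms of $S(x)$ equals a term of index at most $k$. Hence $S(x)\le(d+1)\varphi_k(r)/\binom dk$. Since $\kappa\ge1$, Proposition \ref{prop:LP}(1) finishes the proof.\hfill\qed

\subsection{The value of the optimal potency}

Theorem \ref{thm:sharp} and Examples \ref{ex:flattening} and \ref{ex:descent} give the following.

\begin{corollary}\label{cor:value}
Let $n'$ be the largest even integer not exceeding $n-d+2k$. Then
\begin{equation}\label{eq:lower}
\Pi(d,n)\ge\binom{n'}k\Big/\binom{2k}k.
\end{equation}
Assume in addition that $n\ge10d^2$.
\begin{enumerate}
\item If $d$ and $n$ are even, then $\Pi(d,n)=\binom nk/\binom{2k}k$, and the middle flattening is an optimal rank method.
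\item If $d$ and $n$ are odd, then $\Pi(d,n)$ lies between $\binom{n-1}k/\binom{2k}k$ and $1+1/d$ times this number.
\end{enumerate}
\end{corollary}

When $n-d$ is odd, the ratio between the two bounds is multiplied by $1+O(d/n)$. In particular,
\[
\lim_{n\to\infty}\frac{\Pi(2k,n)}{n^k}=\frac{k!}{(2k)!}.
\]

\begin{remark}
The flattening stays optimal on the exponential scale well beyond the range of Theorem \ref{thm:sharp}. Indeed, let $s=\lceil(k+1)^2/(n-d)\rceil$. Then $s\le d$, and $r=k+s$ satisfies the hypothesis of Theorem \ref{thm:uniform}, because $2k+c+1\ge n-d$. Hence
\[
\Pi(d,n)\le(d+1)\binom{k+s}k\binom nk\Big/\binom dk.
\]
If $d\to\infty$ and $d/n\to0$, then $s=o(d)$. Together with \eqref{eq:lower}, this gives $\Pi(d,n)=e^{o(d)}\binom nk/\binom dk$.
\end{remark}

\section{Alternating tensors of degree three and four}\label{sec:small}

In low degree the sign of the term $R_m$ in \eqref{eq:NR} can be determined directly, so $n$ does not have to be large.

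\begin{proposition}\label{prop:small}
We have
\[
\Pi(3,n)\le\frac{2n(n-1)}{3(n+1)}\quad\text{for }n\ge6,\qquad
\Pi(4,n)\le\frac{n(n-1)}{12}\quad\text{for }n\ge8.
\]
The second inequality is an equality for every even $n\ge8$.
\end{proposition}

\begin{proof}
The right hand sides are $B(3,n)$ and $B(4,n)$. We keep the notation of Section \ref{sec:proofsharp}. By \eqref{eq:N} it is enough to show that $R_m\le0$ for $1\le m\le k$. Since $k=d-2$, this will follow once we know that $\delta_d=0$ and $\delta_{d-1}\le0$.

By \eqref{eq:delta} we have $\delta_d\varphi_d(d)=P_d(\delta)=P_0(\delta)=0$, so $\delta_d=0$. Next, $\varphi_{d-1}(d-1)=\binom{n-2}{d-1}$ and $\varphi_1(d-1)-\varphi_1(d-2)=n-2$. The identity $P_{d-1}(\delta)=P_1(\delta)$ therefore becomes
\[
\Big(\binom{n-2}{d-1}-(n-2)\Big)\delta_{d-1}=-\varphi_1(k)N_1\le0.
\]
The coefficient on the left is positive, as $2\le d-1\le n-4$. Hence $\delta_{d-1}\le0$. The last assertion follows from Example \ref{ex:flattening}.
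\end{proof}

The upper bound can also be attained in odd degree.

\begin{example}
For $T\in\Lambda^3\C^7$, let $\Phi(T)\colon\Lambda^2\C^7\to\Lambda^5\C^7$ be exterior multiplication by $T$. Then $\rho(\Phi)=\binom42=6$. If $T$ is the $3$-form defining $G_2$, then $*\Phi(T)$ has only the eigenvalues $2$ and $-1$, up to an overall sign \cite[Section 2]{Br}. So $\Phi(T)$ has rank $21$, and Proposition \ref{prop:small} gives $\Pi(3,7)=7/2$.\hfill\qed
\end{example}

\section{The case $n=2d$}\label{sec:half}

We end with the opposite extreme to Theorem \ref{thm:sharp}. By a dimension count, a general element of $\Lambda^d\C^{2d}$ has border rank at least $\binom{2d}d/(d^2+1)$, which is $4^{d-o(d)}$. Rank methods fall exponentially short of even the square root of this number.

\begin{proposition}
We have
\[
\frac8{3\sqrt3}\le\liminf_{d\to\infty}\Pi(d,2d)^{1/d}\le\limsup_{d\to\infty}\Pi(d,2d)^{1/d}\le\frac{(1+\sqrt2)^{\sqrt2}}2.
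\]
In particular, $1.53^d\le\Pi(d,2d)\le1.74^d$ for all large $d$.
\end{proposition}

\begin{proof}
In \eqref{eq:lower} we have $n'=2d+O(1)$ and $k=d/2+O(1)$. Stirling's formula gives $\binom{n'}k^{1/d}\to16/(3\sqrt3)$ and $\binom{2k}k^{1/d}\to2$, which proves the lower bound.

For the upper bound, note that $c=0$. The integer $r=\lceil\sqrt2\,(k+1)\rceil$ satisfies
\[
(r-k)(r+k+1)=r(r+1)-k(k+1)\ge(k+1)^2,
\]
so Theorem \ref{thm:uniform} yields
\[
\Pi(d,2d)\le(d+1)\,\frac{(r+k)!}{(r-k)!\,k!^2}\Big/\binom dk.
\]
We have $r/d\to\lambda:=1/\sqrt2$. By Stirling's formula,
\[
\Big(\frac{(r+k)!}{(r-k)!\,k!^2}\Big)^{1/d}\longrightarrow
2\,\Big(\frac{\lambda+1/2}{\lambda-1/2}\Big)^{\lambda}\Big(\lambda^2-\frac14\Big)^{1/2}=(1+\sqrt2)^{\sqrt2}.
\]
Since $\binom dk^{1/d}\to2$, the result follows.
\end{proof}

We do not know whether the lower bound is the true growth rate. This would be the case if the middle flattening were optimal for all even $d$ and all even $n\ge2d$.

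\end{document}
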